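\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\title{Large Negative Bosonic Ions Have\\ No Excited Bound States}
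\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ Coulomb particles, either bosons or without statistics, in the field of a nucleus of charge $Z\le N-1$. For the ion $\mathrm{H}^-$, Hill showed that there is only one bound state. For large bosonic ions, Ruskai bounded the number of bound states by a power of $\log Z$, provided that $N/Z$ stays away from one. We prove that for all but finitely many $N$, and for every $Z\le N-1$, there is at most one eigenvalue at or below the ionization threshold. Both the number one and the range of $Z$ are optimal. The proof uses no numerical input.
\end{abstract}

\section{Introduction and Main Results}

Let $Z>0$ and $N\ge2$. This article is about the Coulomb Hamiltonian
\begin{equation}
H(N,Z)=\sum_{i=1}^N\Big(-\Delta_i-\frac{Z}{|x_i|}\Big)+\sum_{1\le i<j\le N}\frac1{|x_i-x_j|}
\end{equation}
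on $L^2(\R^{3N})$. Its restriction to symmetric functions is the \textbf{bosonic atom}. The ground state energy $E(N,Z)$ is the same with and without this restriction \cite[Corollary~3.1]{LS}, and by the HVZ theorem the essential spectrum is $[E(N-1,Z),\infty)$ in both cases. We want to determine
\begin{equation}
\nu(N,Z):=\dim\operatorname{Ran}\mathbf 1\big(H(N,Z)\le E(N-1,Z)\big).
\end{equation}
This is the number of discrete eigenvalues, of any symmetry type and with multiplicity, plus the multiplicity of a possible eigenvalue at the threshold.

For $Z>N-1$ there are infinitely many discrete eigenvalues \cite{Zh60}. For \textbf{negative ions}, by which we mean $Z\le N-1$, there are finitely many \cite{Zh71,Ya,VZ,Si}, and Lieb \cite{Li84} proved that $E(N,Z)$ is not an eigenvalue when $N\ge2Z+1$. In other words,
\begin{equation}\label{Lieb}
\nu(N,Z)=0\quad\text{if } N\ge 2Z+1 .
\end{equation}
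The precise number of bound states of a negative ion is a harder question; see the introduction of \cite{Ru82}. Hill \cite{Hill} answered it for $\mathrm H^-$, by showing that $H(2,1)$ has exactly one discrete eigenvalue. Large bosonic ions were studied by Bach, Lewis, Lieb and Siedentop \cite{BLLS} and by Ruskai \cite{Ru94}. The best upper bound we are aware of is Ruskai's. It states that the number of bosonic bound states is at most
\begin{equation}\label{Ruskai}
C_\beta(\log Z)^\kappa\quad\text{if } N>(1+\beta)Z+1\text{ and } Z>Z_\beta ,
\end{equation}
where $\beta>0$ is arbitrary and $\kappa$ is universal. Our result goes beyond \eqref{Ruskai} in three respects:
\begin{itemize}
\item The bound is one.
\item It holds for all $N\ge Z+1$, including the singly charged ion.
\item It covers all permutation symmetries and threshold eigenvalues.
\end{itemize}

To state it we recall Hartree theory. Let $v(x):=|x|^{-1}$, $T:=-\Delta-v$, $D(\rho):=\scp{\rho}{v*\rho}$ and
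\begin{equation}
\cE(u):=\scp u{Tu}+\tfrac12D(|u|^2),\qquad e(t):=\inf\big\{\cE(u):u\in H^1(\R^3),\ \|u\|^2=t\big\}.
\end{equation}
We use the following classical facts \cite{BBL,Li81,BL}; see also \cite[Section~3]{Nam}. The infimum $e(t)$ is negative and does not change if the constraint is relaxed to $\|u\|^2\le t$. The relaxed problem has a unique positive minimizer $u_t$, which is radial. There is a number $t_c\in(1,2)$ such that $\|u_t\|^2=t$ for $t\le t_c$ and $u_t=u_{t_c}$ for $t\ge t_c$. Finally,
\begin{equation}
h_tu_t=-\mu_tu_t,\qquad h_t:=-\Delta-V_t,\qquad V_t:=v-v*u_t^2,
\end{equation}
where $0<\mu_t\le\frac14$ for $t<t_c$ and $\mu_t=0$ for $t\ge t_c$. Numerically $t_c\approx1.21$ \cite{Ba}. A nucleus of charge $Z$ can bind up to $t_cZ+o(Z)$ bosons \cite{BL,So}, so there are many negative bosonic ions.

\begin{theorem}\label{thm_main}
There is an $N_0$ such that
\begin{equation}
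\nu(N,Z)\le1\qquad\text{for all }N\ge N_0\text{ and all }0<Z\le N-1 .
\end{equation}
Moreover, let $1<t_1<t_c$. If $1\le (N-1)/Z\le t_1$ and $N$ is large enough, depending only on $t_1$, then $H(N,Z)$ has exactly one discrete eigenvalue.
\end{theorem}

\begin{proof}
Propositions~\ref{prop_near} and \ref{prop_far} treat $(N-1)/Z\le t_1$ and $(N-1)/Z\ge t_1$, respectively.
\end{proof}

\begin{remark}
By \cite{Zh60}, the condition $Z\le N-1$ cannot be relaxed. Thus, for $N\ge N_0$, all excited states are lost at exactly $Z=N-1$, while the ground state survives. For integer $Z\le N-1$ the theorem leaves out only finitely many pairs $(N,Z)$. Hence the number of discrete eigenvalues of all such ions is bounded by a universal constant.
\end{remark}

\begin{remark}
Our proof gives no value for $N_0$, and we do not decide whether the statement holds for every $N$. The theorem does not count the bound states of large fermionic ions, whose threshold lies above $E(N-1,Z)$.
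\end{remark}

The proof of Theorem~\ref{thm_main} needs its one-body counterpart. This says that the mean-field operator of a neutral or negative Hartree atom has neither a second bound state nor a zero-energy resonance. We write $[\,\cdot\,]_\pm\ge0$ for the positive and negative parts.

\begin{theorem}\label{thm_Hartree}
There is a $c>0$ such that, for all $t\ge1$ and all $f\in H^1(\R^3)$ with $f\perp u_t$,
\begin{equation}\label{coercive}
\scp f{h_tf}\ge c\int\big(|\nabla f|^2+[V_t]_-|f|^2\big).
\end{equation}
In addition, $\sup_{t\ge1}\int|x|^pu_t^2<\infty$ for every $p\ge0$.
\end{theorem}

\begin{proof}
See Section~\ref{sec_Hartree}.
\end{proof}

\begin{remark}
For fixed $(N-1)/Z<t_c$, Lewin, Nam, Serfaty and Solovej \cite{LNSS} showed that each bosonic min-max value of $Z^{-2}H(N,Z)$ is given by Bogoliubov theory up to $o(1)$. Even together with Theorem~\ref{thm_Hartree}, this does not bound $\nu(N,Z)$, because any number of eigenvalues could lie within $o(1)$ of the threshold. We therefore subtract the exact threshold and bound all errors relative to the energy of the outermost particle, which may be arbitrarily small. A second difficulty is that the Bogoliubov gap closes at $t_c$.
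\end{remark}

Section~\ref{sec_many} deduces Theorem~\ref{thm_main} from Theorem~\ref{thm_Hartree}. After some preparation in Section~\ref{sec_prelim}, we compare neighboring particle numbers in Section~\ref{sec_Fock}. As in Bo{\ss}mann, Leopold, Mitrouskas and Petrat \cite{BLMP}, the Hamiltonians are expanded around one and the same condensate, so that they share a Bogoliubov Hamiltonian. Section~\ref{sec_near} contains the threshold analysis, and Section~\ref{sec_far} handles the closing of the gap by restricting to a slowly growing ball. In Section~\ref{sec_Hartree} we prove Theorem~\ref{thm_Hartree} by means of differential inequalities and a Darboux transformation.

\section{Proof of the Many-Body Bound}\label{sec_many}

Set $\lambda:=1/Z$ and $t:=\lambda(N-1)$. By \eqref{Lieb} we may assume that $1\le t\le2$. By scaling, $Z^{-2}H(n,Z)$ is unitarily equivalent to
\begin{equation}
H_n:=\sum_{i=1}^nT_i+\lambda\sum_{1\le i<j\le n}v(x_i-x_j).
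\end{equation}
We denote the first two min-max values of $H_n$, without symmetry restriction, by $E_n$ and $E_n^{(2)}$. Throughout, $N$ is large, and $c,C$ are positive constants independent of $N$ and $t$. Hardy's inequality $\|v(\cdot-y)f\|\le2\|\nabla f\|$ will often be used without comment.

\subsection{Preliminary Estimates}\label{sec_prelim}

Since $u_t>0$, we have $h_t\ge-\mu_t$. Expanding $D$ and using $e(t)=-t\mu_t-\frac12D(u_t^2)$ gives
\begin{equation}\label{convex}
\cE(u)\ge e(t)-\mu_t\big(\|u\|^2-t\big)+\tfrac12D\big(|u|^2-u_t^2\big)
\end{equation}
for all $u\in H^1$. Adding two instances of \eqref{convex}, we get
\begin{equation}\label{mono}
D(u_s^2-u_t^2)\le(\mu_t-\mu_s)(s-t)\qquad\text{for } s,t\le t_c.
\end{equation}
In particular $\mu_t$ is non-increasing. Note also that $\cE(u)\le0$ implies $\|\nabla u\|\le\|u\|$, because $\scp u{vu}\le\|u\|\|\nabla u\|$.

The next two lemmas are versions of standard arguments due to Agmon \cite{Ag} and Onsager \cite{On}.

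\begin{lemma}\label{lem_Agmon}
Let $\rho\ge0$ with $\int_{\R^3}\rho\le2$. Suppose that $\delta\int F^2|x|^{-1}\rho\le\int|\nabla F|^2\rho$ for all bounded Lipschitz functions $F$ that vanish for $|x|\le R_0$, where $\delta,R_0>0$. Then $\int|x|^p\rho\le C(p,\delta,R_0)$ for all $p\ge0$.
\end{lemma}

\begin{proof}
The function $F=\min\{[|x|-R_0]_+,\ell\}^{p+1}$ satisfies $|\nabla F|^2\le\frac\delta2F^2|x|^{-1}+C$ uniformly in $\ell$. Hence $\int F^2|x|^{-1}\rho\le C$, and we let $\ell\to\infty$.
\end{proof}

\begin{lemma}\label{lem_Onsager}
Let $n\le N$, let $u$ be real with $\|u\|_{H^1}\le2$, and let $\zeta\in C_c^\infty(\R^3)$ be real. Then, with a constant $c_\zeta>0$ depending only on $\zeta$,
\begin{equation*}
\lambda\sum_{i<j\le n}v(x_i-x_j)\ge\sum_{i=1}^n(v*u^2)(x_i)-\frac Z2D(u^2)+c_\zeta Z\Big(\lambda\sum_{i=1}^n\zeta(x_i)-\int\zeta u^2\Big)^2-C\sqrt N .
\end{equation*}
\end{lemma}

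\begin{proof}
Let $\kappa:=\sqrt N$, $v_\kappa(x):=(1-e^{-\kappa|x|})/|x|\le v(x)$ and $\varrho:=\lambda\sum_i\delta_{x_i}-u^2$. Then
\[
\frac Z2\scp\varrho{v_\kappa*\varrho}=\lambda\sum_{i<j}v_\kappa(x_i-x_j)+\frac{\lambda n\kappa}2-\sum_i(v_\kappa*u^2)(x_i)+\frac Z2\scp{u^2}{v_\kappa*u^2}.
\]
The Fourier transform of $v_\kappa$ is at least $4\pi/(p^2+p^4)$. By Cauchy--Schwarz, the left side is therefore at least $c_\zeta Z(\int\zeta\dd\varrho)^2$. Finally, $v-v_\kappa\le\kappa^{-1}v^2$ gives $(v-v_\kappa)*u^2\le C/\kappa$.
\end{proof}

\subsection{Neighboring Particle Numbers on One Fock Space}\label{sec_Fock}

In this subsection $\Omega$ is either $\R^3$ or a ball with Dirichlet boundary conditions, and $H_n$, $E_n$, $E_n^{(2)}$ refer to $L^2(\Omega^n)$. No constant depends on $\Omega$.

\begin{assumption}\label{ass}
The function $\varphi\in H^1_0(\Omega)$ is positive, with $\|\varphi\|=1$ and $\|\nabla\varphi\|\le1$. It solves $h\varphi=-\mu\varphi$ for some $\mu\in\R$, where $h:=T+tm$ and $m:=v*\varphi^2$. With $p:=|\varphi\rangle\langle\varphi|$ and $q:=1-p$, we have
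\[
k:=h+\mu\ge gq\qquad\text{for some }N^{-1/60}\le g\le1 .
\]
\end{assumption}

It follows that $0\le m\le1$, $|\mu|\le C$ and $ck\le q(1-\Delta)q\le Cg^{-1}k$. On $L^2(\Omega^n)$ we define
\[
\cN:=\sum_jq_j,\qquad\bT:=\sum_j\big(q(1-\Delta)q\big)_j,\qquad\|\psi\|_+^2:=\scp\psi{(\bT+1)\psi}.
\]
We use the same symbols on the bosonic Fock space $\cF$ over $\fh:=qL^2(\Omega)$. The excitation map $U_n$ of \cite{LNSS} sends a symmetric function $\sum_j\varphi^{\otimes(n-j)}\otimes_s\chi^{(j)}$ to $(\chi^{(j)})_{j=0}^n$. It is unitary onto the subspace $\cF^{\le n}$ where $\cN\le n$. It intertwines $a(f)$ and $a^*(f)$ for $f\in\fh$, and $U_{n-1}a(\varphi)U_n^*=\sqrt{n-\cN}$.

Let $N-4\le n\le N$. Put $m_0:=D(\varphi^2)$ and $W(x,y):=v(x-y)-m(x)-m(y)+m_0$. Then
\[
H_n=\Lambda_n+\sum_ik_i-\lambda(N-n)\sum_i\big(m(x_i)-m_0\big)+\lambda\sum_{i<j}W(x_i,x_j),
\]
where $\Lambda_n:=-n\mu-\frac12\lambda m_0n(2N-n-1)$. In particular $\Lambda_n-\Lambda_{n-1}=-\mu+O(N^{-1})$. Lemma~\ref{lem_Onsager} with $u=\sqrt t\varphi$ gives
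\begin{equation}\label{apriori}
H_n\ge\Lambda_n+\sum_ik_i-C\sqrt N\qquad\text{on }L^2(\Omega^n).
\end{equation}

Let $K\ge0$ be the compression to $\fh$ of the operator with kernel $t\varphi(x)v(x-y)\varphi(y)$. Its Hilbert--Schmidt norm is at most $4$. Since $p_1Wp_1=p_2Wp_2=0$, the operator $\bH_n:=U_n(H_n-\Lambda_n)U_n^*$ equals (compare \cite[Section~2.1]{BLMP})
\begin{align}\label{Hn}
\bH_n&=\dG(k)+\frac{n-\cN}{N-1}\dG(K)+\Big(\bK_2\frac{\sqrt{(n-\cN)(n-\cN-1)}}{N-1}+\hc\Big)+\lambda\bK_4\nonumber\\
&\quad+\lambda\Big(\big[\bK_3-(N-n)a^*(qm\varphi)\big]\sqrt{n-\cN}+\hc\Big)-\lambda(N-n)\dG\big(q(m-m_0)q\big).
\end{align}
Here $\bK_2:=\frac12\iint K(x,y)a_x^*a_y^*\dd x\dd y$. The term $\bK_3$, of type $a^*a^*a$, is the second quantization of the bounded map $\psi\mapsto q_1q_2W(\varphi\otimes\psi)$, and $\bK_4$ is the pair interaction $q_1q_2Wq_1q_2$. Thus
\begin{equation}\label{Kbounds}
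\|\bK_j(\cN+1)^{-j/2}\|\le C\quad(j=2,3),\qquad\pm\bK_4\le C\cN\bT .
\end{equation}

For all these $n$, the leading part of \eqref{Hn} is the same Bogoliubov Hamiltonian
\[
\bH_{\rm B}:=\dG(k+K)+\bK_2+\bK_2^*.
\]
We recall its diagonalization. Since $k\ge g$ on $\fh$ and $K\ge0$ is Hilbert--Schmidt, \cite[Theorems~1 and 2]{NNS} apply. The ground state energy satisfies $-\frac12\|K(k+K)^{-1/2}\|_{\rm HS}^2\le E_{\rm B}\le0$, and there is a unitary Bogoliubov transformation $\bU$ such that
\[
\bB:=\bH_{\rm B}-E_{\rm B}=\bU^*\dG(\omega)\bU .
\]
The ground state $\chi_0$ is the image of the vacuum under $\bU^*$. As $k$ and $K$ are real, $\omega$ and $\bU$ can be chosen in the usual explicit form (see, e.g., \cite{GS}):
\begin{equation}\label{Bog}
\begin{gathered}
\omega=\big(k^2+2k^{1/2}Kk^{1/2}\big)^{1/2},\qquad A:=k^{1/2}\omega^{-1/2},\\
\bU a^*(f)\bU^*=\tfrac12a^*\big((A^*+A^{-1})f\big)+\tfrac12a\big((A^*-A^{-1})\bar f\,\big).
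\end{gathered}
\end{equation}
Operator monotonicity of the square root gives $k\le\omega\le k+\|K\|$, so $A$ is bounded and boundedly invertible. The lower bound on $E_{\rm B}$, applied with $k/2$ in place of $k$, shows that $\bH_{\rm B}\ge\frac12\dG(k)-C/g$. Hence
\begin{equation}\label{TB}
\bT+1\le Cg^{-2}(\bB+1).
\end{equation}

We also need to split off one particle. For $x\in\Omega$, let
\[
\cV_x:=\lambda\sum_jv(x-x_j)-tm(x),
\]
where the sum runs over the particles on which $\cV_x$ acts. Then $H_n=h_1+H_{n-1}+\cV_{x_1}$, with the last two terms acting on $x_2,\dots,x_n$. Set $b^x(y):=v(x-y)-m(x)$. On $n$ particles, $\cV_x=\lambda\sum_jb^x(x_j)+\lambda(n-N+1)m(x)$. We have $pb^xp=0$, $\|b^x\varphi\|\le C$ and $|b^x|\le C(1-\Delta)$. Inserting $p_j+q_j$ on both sides of $b^x(x_j)$ yields
\begin{equation}\label{Vbound}
|\scp\psi{\cV_x\psi'}|\le\frac C{\sqrt N}\big(\|\psi\|_+\|\psi'\|+\|\psi\|\|\psi'\|_+\big)+\frac CN\|\psi\|_+\|\psi'\|_+ ,
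\end{equation}
uniformly in $x$ and without any symmetry assumption on $\psi,\psi'$.

\begin{proposition}\label{prop_Bog}
Let Assumption~\ref{ass} hold and set $\eps:=N^{-2/15}$. For large $N$ the following is true.
\begin{itemize}
\item[(a)] For $N-4\le n\le N$ we have $|E_n-\Lambda_n-E_{\rm B}|\le C\eps$ and, as forms on $\cF^{\le n}$,
\[
U_n(H_n-E_n)U_n^*\ge\min\{\bB,1\}-C\eps,\qquad U_n(H_n-E_n+1)U_n^*\ge cg^2(\bT+1).
\]
\item[(b)] For $N-3\le n\le N$ we have $|E_{n-1}-E_n-\mu|\le C\eps$ and, on $L^2(\Omega^n)$,
\[
H_n-E_n\ge k_1+(1-C\eps)(H_{n-1}-E_{n-1})-C\eps .
\]
\item[(c)] For $N-2\le n\le N$ we have $E_n^{(2)}\ge E_n+g-C\eps$. The normalized ground state $\Phi_n$ of $H_n$, with a suitable phase, satisfies $\|U_n\Phi_n-\chi_0\|_+^2\le Cg^{-5}\eps$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We localize in $\cN$ as in \cite{LiSo,LNSS}. Let $M:=N^{2/3}$. By \eqref{Hn}, \eqref{Kbounds} and \eqref{TB}, as forms on $\cF^{\le M}$,
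\[
\pm(\bH_n-\bH_{\rm B})\le C\sqrt{M/N}\,(\bT+1)\le C\eps(\bB+1).
\]
Let $F_<,F_>\ge0$ be fixed smooth functions of $\cN/M$ with $F_<^2+F_>^2=1$, such that $F_<=1$ for $\cN\le M/2$ and $F_<=0$ for $\cN\ge M$. The operators $\bH_n$ and $\bB$ change $\cN$ by at most two, and their off-diagonal blocks at $\cN=j$ have norm at most $C(j+1)$. For both, the IMS localization error is therefore bounded by $C/M$. On the range of $F_>$, \eqref{apriori} gives $\bH_n\ge\frac12\dG(k)\ge1$, because $gM\gg\sqrt N$. Since $E_{\rm B}\le0$, we obtain
\begin{equation}\label{localized}
\bH_n-E_{\rm B}\ge(1-C\eps)F_<\bB F_<+\tfrac12F_>\dG(k)F_>-C\eps .
\end{equation}
This proves the lower bound on $E_n$. The upper bound follows from the trial state $F_<\chi_0$, since $\scp{F_<\chi_0}{\bB F_<\chi_0}\le C/M$ and $\|F_>\chi_0\|^2\le Cg^{-2}/M$.

The bound involving $\bT$ follows from \eqref{localized} and \eqref{TB}. With $Y:=[1-\bB]_+$, the right side of \eqref{localized} is at least $1-F_<YF_<-C\eps$. Now $1-Y=\min\{\bB,1\}$, and \eqref{TB} gives
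\[
\|F_<YF_<-Y\|\le2\|(1-F_<)Y\|\le CM^{-1/2}\|\cN^{1/2}Y\|\le C\eps .
\]

(b) The first claim follows from (a). On $L^2(\Omega^{n-1})$, the estimates \eqref{Vbound} and \eqref{apriori} give
\[
\pm\cV_x\le CN^{-1/4}+CN^{-3/4}\bT\le Cg^{-1}N^{-1/4}(H_{n-1}-E_{n-1}+1).
\]
We insert this into $H_n=h_1+H_{n-1}+\cV_{x_1}$ and use $g^{-1}N^{-1/4}\le\eps$.

(c) Applying (b) twice, we find
\begin{equation}\label{two}
H_n-E_n\ge(1-C\eps)\big(k_1+k_2+H_{n-2}-E_{n-2}\big)-C\eps .
\end{equation}
On functions that are antisymmetric in $x_1,x_2$ we have $p_1p_2=0$, and hence $k_1+k_2\ge g$. A permutation-invariant subspace that contains a non-symmetric function also contains a non-zero function that is antisymmetric in $x_1,x_2$. So the spectral subspace of $H_n$ below $E_n+g-C\eps$ consists of symmetric functions. The bound on $E_n^{(2)}$ now follows from (a), since $\bB\ge g$ on $\{\chi_0\}^\perp$. In particular, $E_n$ is a simple eigenvalue with a symmetric eigenfunction.

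Let $\chi:=U_n\Phi_n$. We write $F_<\chi=z\chi_0+\chi'$ with $\chi'\perp\chi_0$, and choose the phase such that $z\ge0$. By \eqref{localized} and \eqref{TB}, $\|\chi'\|_+^2+\|F_>\chi\|_+^2\le Cg^{-3}\eps$. As $1-F_<\le F_>$, the same bound holds for $\|\chi-z\chi_0\|_+^2$, and hence for $(1-z)^2$. It remains to note that $\|\chi_0\|_+^2\le Cg^{-2}$.
\end{proof}

\subsection{The Spectrum at the Threshold}\label{sec_near}

Fix $t_1\in(1,t_c)$, on which constants may now depend, and let $1\le t\le t_1$. We take $\Omega=\R^3$ and $\varphi=u_t/\sqrt t$, so that $h=h_t$ and $0<\mu_{t_1}\le\mu\le\frac14$. By Theorem~\ref{thm_Hartree}, Assumption~\ref{ass} holds with $g=\mu$, all moments of $\varphi^2$ are bounded, and
\begin{equation}
\|f\|_h^2:=\scp f{hf}\ge c\|\nabla f\|^2\qquad\text{for }f\in\fh\cap H^1 .
\end{equation}
Let $\Phi:=\Phi_{N-1}$ and $\chi:=U_{N-1}\Phi$. Then $\|\chi\|_+\le C$ and $\|\chi-\chi_0\|_+=o(1)$, where $o(1)$ is always uniform in $t$. We write $Q(\cdot,\cdot)$ for the sesquilinear form of $H_N-E_{N-1}$, and $Q[\Psi]:=Q(\Psi,\Psi)$.

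\begin{proposition}\label{prop_near}
For large $N$ and $1\le t\le t_1$ we have $E_N<E_{N-1}$ and $\nu(N,Z)=1$.
\end{proposition}

We will decompose a wave function into one particle $f$ added to the exact state $\Phi$, plus a remainder. Such decompositions are familiar from the proofs of finiteness of the discrete spectrum, e.g., \cite{VZ}. Here all errors must be small in terms of $\|f\|_h$, which does not control $\|f\|$. For this we first show that the excitations in $\Phi$ are localized. Let $\langle x\rangle:=(1+|x|^2)^{1/2}$ and write
\begin{equation}\label{xi}
\Phi(x,\cdot)=\varphi(x)\Phi'+(N-1)^{-1/2}\xi(x),\qquad\xi:=\sqrt{N-1}\,q_1\Phi .
\end{equation}
Both $\Phi'$ and $\xi(x)$ are symmetric functions of $N-2$ variables, and $U_{N-2}\xi(x)=a_x\chi$.

\begin{lemma}\label{lem_decay}
We have $\int\langle x\rangle^4\|\xi(x)\|_+^2\dd x\le C$. For $f\in\fh\cap H^1$,
\begin{equation}\label{af}
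\|a(f)\Phi\|_+\le\int|f(x)|\,\|\xi(x)\|_+\dd x\le C\|\nabla f\|,\qquad\|a(f)(\chi-\chi_0)\|\le o(1)\|\nabla f\|.
\end{equation}
\end{lemma}

\begin{proof}
The operator $L:=H_{N-1}-E_{N-1}=h_1+(H_{N-2}-E_{N-1})+\cV_{x_1}$ annihilates $\Phi$, and only its last term fails to commute with $q_1$. Therefore
\[
L\xi=p_1\cV_{x_1}\xi-\sqrt{N-1}\,q_1\cV_{x_1}(\varphi\otimes\Phi').
\]
Both terms on the right carry a factor $\varphi(x_1)$. Since $\|\Phi'\|_+\le C$ and $\int\|\xi(x)\|_+^2\dd x\le CN$, the bound \eqref{Vbound} gives $|\scp\psi{(L\xi)(x)}|\le C\varphi(x)\|\psi\|_+$.

By Proposition~\ref{prop_Bog}(a),(b) and \eqref{Vbound}, there is a $c>0$ with $H_{N-2}-E_{N-1}+\cV_x\ge3c(\bT+1)$ on symmetric functions. By Hardy's inequality, $h\ge-c-C\langle x\rangle^{-4}$. The weight $F:=\min\{\langle x\rangle,\ell\}^2$ satisfies $|\nabla F|^2\le cF^2+C$. Thus the identity $\scp{F\xi}{LF\xi}=\operatorname{Re}\scp{F^2\xi}{L\xi}+\||\nabla F|\xi\|^2$ implies
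\[
c\int F^2\|\xi(x)\|_+^2\dd x\le C\int F^2\varphi(x)\|\xi(x)\|_+\dd x+C\scp\chi{\cN\chi}.
\]
The first claim follows by Cauchy--Schwarz and $\ell\to\infty$. It implies the first part of \eqref{af}, since $a(f)\Phi=\int\overline{f(x)}\xi(x)\dd x$.

The vector $\chi_0$ depends only on $t$. Letting $N\to\infty$ at fixed $t$, Fatou's lemma gives $\int\langle x\rangle^4\|a_x\chi_0\|^2\dd x\le C$. By Cauchy--Schwarz, $\int\langle x\rangle^2\|a_x(\chi-\chi_0)\|^2\dd x\le C\|\chi-\chi_0\|_+$. This proves the second part of \eqref{af}.
\end{proof}

Because $\Phi$ is an exact eigenfunction, we have for $f\in\fh\cap H^2$
\begin{equation}\label{exact}
(H_N-E_{N-1})\,f\otimes\Phi=hf\otimes\Phi+R_f,\qquad R_f(x,\cdot):=f(x)\cV_x\Phi .
\end{equation}
We compute with such $f$. All resulting estimates extend to $\fh\cap H^1$ by density.

\begin{lemma}\label{lem_R}
We have $\|R_f\|\le CN^{-1/2}\|\nabla f\|$ and $|\scp{f\otimes\Phi}{R_f}|\le CN^{-1/2}\|\nabla f\|^2$.
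\end{lemma}

\begin{proof}
Newton's theorem gives $m\le v$, and so
\begin{equation}\label{bx}
\sup_y\int|f(x)|^2b^x(y)^2\dd x\le C\|\nabla f\|^2 .
\end{equation}
On symmetric functions of $N-1$ variables, $\cV_x=\lambda a^*(b^x\varphi)a(\varphi)+\lambda\sum_j(b^xq)_j$, where $b^x\varphi\in\fh$. Hence
\[
\|\cV_x\Phi\|\le CN^{-1/2}\|b^x\varphi\|+t\|(b^xq)_1\Phi\|.
\]
The first bound follows from \eqref{bx} and $\|q_1\Phi\|^2\le C/N$.

Next, $\scp\Phi{\cV_x\Phi}=t\,v*(\rho-\varphi^2)(x)$ with $\rho(y):=\|\Phi(y,\cdot)\|^2$. The function $\rho-\varphi^2$ has integral zero, and it is radial because $\Phi$ is unique. By Newton's theorem, \eqref{xi} and Lemma~\ref{lem_decay},
\[
|\scp\Phi{\cV_x\Phi}|\le\frac t{|x|^2}\int|y|\,|\rho(y)-\varphi(y)^2|\dd y\le\frac C{\sqrt N|x|^2}.
\]
This gives the second bound.
\end{proof}

\begin{lemma}\label{lem_compare}
For $f\in\fh\cap H^1$ and symmetric $\Xi\in H^1(\R^{3N})$,
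\begin{align}
Q(\Xi,a^*(f)\Phi)&=\scp{U_N\Xi}{(\bB-\mu)a^*(f)\chi_0}+o(1)\|\Xi\|_+\|f\|_h,\label{cross}\\
Q[a^*(f)\Phi]&=\scp{a^*(f)\chi_0}{(\bB-\mu)a^*(f)\chi_0}+o(1)\|f\|_h^2.\label{diag}
\end{align}
Moreover,
\begin{equation}\label{twosided}
c\|f\|_h^2\le Q[a^*(f)\Phi]\le C\|f\|_h^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha(y):=\int\varphi(x)f(x)b^x(y)\dd x$. Then $t\alpha\varphi=Kf$, and $\|\alpha\|_\infty\le C\|\nabla f\|$ by \eqref{bx}. In particular $\|Kf\|\le C\|\nabla f\|$ and $\scp f{Kf}\le C\|\nabla f\|^2$. With $\bX:=a^*(Kf)+a(K\bar f)$, the commutation relations give
\begin{equation}\label{Bcomm}
(\bB-\mu)a^*(f)\chi_0=\big(a^*(hf)+\bX\big)\chi_0 .
\end{equation}
Since $0\le h\le C(1-\Delta)$ on $\fh$, we have for $\psi\in\cF$
\begin{equation}\label{ahf}
\|a(hf)\psi\|+\|\bX^*\psi\|\le C\|f\|_h\|\psi\|_+ .
\end{equation}

For symmetric $\Psi$, we use \eqref{exact} and split $R_f=p_1R_f+q_1R_f$ to get
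\begin{equation}\label{three}
Q(\Psi,a^*(f)\Phi)=\scp\Psi{a^*(hf)\Phi}+\lambda\scp{a(\varphi)\Psi}{\dG(\alpha)\Phi}+\sqrt N\scp{q_1\Psi}{R_f}.
\end{equation}
To treat the middle term, let $n\in\{N-1,N\}$. Since $p\alpha p=0$, the operator $\lambda U_na^*(\varphi)\dG(\alpha)U_{n-1}^*$ equals
\[
\frac{n-\cN}{N-1}a^*(Kf)+\frac{\sqrt{(n-\cN)(n-\cN-1)}}{N-1}a(K\bar f)+\lambda\sqrt{n-\cN}\,\dG(q\alpha q).
\]
Both fractions differ from one by at most $C\sqrt{(\cN+1)/N}$. For symmetric functions $\psi$ and $\psi'$ of $n$ and $n-1$ variables, it follows that
\begin{equation}\label{middle}
\big|\lambda\scp{a(\varphi)\psi}{\dG(\alpha)\psi'}-\scp{U_n\psi}{\bX U_{n-1}\psi'}\big|\le CN^{-1/2}\|\nabla f\|\|\psi\|_+\|\psi'\|_+ .
\end{equation}

\smallskip
\noindent\textbf{Proof of \eqref{cross}.} For $\Psi=\Xi$, the last term in \eqref{three} is bounded by $\|\Xi\|_+\|R_f\|$. Up to the error in \eqref{middle}, the other two add up to $\scp{U_N\Xi}{(a^*(hf)+\bX)\chi}$. By \eqref{ahf} we may replace $\chi$ by $\chi_0$, and \eqref{Bcomm} gives \eqref{cross}.

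\smallskip
\noindent\textbf{Proof of \eqref{diag}.} Take $\Psi=a^*(f)\Phi$. The first term in \eqref{three} equals $\|f\|_h^2+\scp{a(hf)\chi}{a(f)\chi}$. The second equals
\[
\lambda\scp{a(\varphi)\Phi}{\dG(\alpha)a(f)\Phi}+\lambda\scp{a(\varphi)\Phi}{a(\bar\alpha f)\Phi}.
\]
Here $a(\bar\alpha f)\Phi=t^{-1}\scp f{Kf}a(\varphi)\Phi+\int\bar f\alpha\,\xi\dd x$ and $\lambda\|a(\varphi)\Phi\|^2=t+O(N^{-1})$. By \eqref{middle} and \eqref{af}, the second term is thus
\[
\scp{\bX^*\chi}{a(f)\chi}+\scp f{Kf}+O(N^{-1/2})\|\nabla f\|^2.
\]
For the third term we use $\sqrt N(q_1\Psi)(x,\cdot)=f(x)\Phi+a^*(f)\xi(x)$ and commute $a(f)$ with $\cV_x$. This gives
\[
\scp{f\otimes\Phi}{R_f}+\int f(x)\big\langle\xi(x),\cV_xa(f)\Phi+\lambda a\big(v(x-\cdot)f\big)\Phi\big\rangle\dd x .
\]
This expression is $O(N^{-1/2})\|\nabla f\|^2$ by Lemma~\ref{lem_R}, \eqref{Vbound}, \eqref{af} and $\|a(v(x-\cdot)f)\Phi\|\le2\sqrt N\|\nabla f\|$. Altogether,
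\[
Q[a^*(f)\Phi]=\scp f{(h+K)f}+\scp{(a(hf)+\bX^*)\chi}{a(f)\chi}+O(N^{-1/2})\|f\|_h^2 .
\]
By \eqref{af} and \eqref{ahf}, this is at most $C\|f\|_h^2$, and replacing $\chi$ by $\chi_0$ changes it by $o(1)\|f\|_h^2$. After this replacement, \eqref{Bcomm} shows that the first two terms add up to the main term in \eqref{diag}.

\smallskip
\noindent\textbf{The lower bound in \eqref{twosided}.} Let $J:=AA^*=k^{1/2}\omega^{-1}k^{1/2}$ and $S:=(1-J)(1+J)^{-1}$. The bounds on $\omega$ imply
\[
0\le S\le1-J\le\|K\|\,(k+\|K\|)^{-1}.
\]
Hence $\|S\|<1$ and $\|k^{1/2}S^{1/2}\|^2\le\|K\|$. Put $y:=(1-S)^{-1}f=\frac12(1+J^{-1})f$. Then $y=f+Sy\in H^1$, and by \eqref{Bog}, $\bU a^*(f)\chi_0$ is the one-particle vector $A^*y$. Since $A\omega A^*=k$,
\[
\scp{a^*(f)\chi_0}{(\bB-\mu)a^*(f)\chi_0}=\scp y{(k-\mu J)y}\ge\|y\|_h^2+\mu\scp y{Sy}.
\]
On the other hand, $\|f\|_h^2\le2\|y\|_h^2+2\|k^{1/2}Sy\|^2\le2\|y\|_h^2+2\|K\|\scp y{Sy}$. Together with \eqref{diag}, this proves the claim.
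\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_near}]
Proposition~\ref{prop_Bog}(b) gives $E_N<E_{N-1}$. We show that $Q$ is positive definite on a subspace of codimension at most one of the symmetric $H^1$ functions, and on all $H^1$ functions that are antisymmetric in $x_1,x_2$. As in the proof of Proposition~\ref{prop_Bog}(c), the second statement implies that $\operatorname{Ran}\mathbf 1(H_N\le E_{N-1})$ consists of symmetric functions. The first then gives $\nu(N,Z)\le1$.

\smallskip
\noindent\textbf{Symmetric functions.} For $\psi\in\cF$ with $\|\psi\|_+<\infty$, define $\Gamma\psi\in\fh\cap H^1$ by $(\Gamma\psi)(x):=\scp{\chi_0}{a_x\psi}$. Then
\[
\Gamma a^*(f)\chi=\scp{\chi_0}\chi f+\gamma f,\qquad(\gamma f)(x):=\scp{a(f)\chi_0}{a_x\chi}.
\]
The operator $\gamma$ maps $\fh$ into $\fh\cap H^1$. Up to $o(1)$ in operator norm on $\fh$, it is the one-particle density matrix of $\chi_0$, which is non-negative. So $\scp{\chi_0}\chi+\gamma$ is a bijection of $\fh$, and also of $\fh\cap H^1$. Every symmetric $\Psi\in H^1$ therefore has a unique decomposition, linear in $\Psi$, of the form
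\[
\Psi=a^*(f)\Phi+\Xi,\qquad f\in\fh\cap H^1,\qquad\Gamma U_N\Xi=0 .
\]
The last condition says that $U_N\Xi\perp a^*(\tilde f)\chi_0$ for all $\tilde f\in\fh$. Since $A^*+A^{-1}=A^{-1}(1+J)$ is onto, $\bU U_N\Xi$ has no one-particle component.

Now impose the single linear condition $\scp{\chi_0}{U_N\Xi}=0$. Then $\bU U_N\Xi$ contains at least two particles, and on such vectors $\min\{\dG(\omega),1\}\ge2\mu$. Proposition~\ref{prop_Bog}(a),(b) give $Q[\Xi]\ge(\mu-C\eps)\|\Xi\|^2$, and hence $Q[\Xi]\ge c\|\Xi\|_+^2$. The main term in \eqref{cross} vanishes, because $\dG(\omega)$ preserves the particle number. With \eqref{twosided} we arrive at
\[
Q[\Psi]\ge c\|f\|_h^2+c\|\Xi\|_+^2-o(1)\|f\|_h\|\Xi\|_+ ,
\]
which is positive unless $\Psi=0$.

\smallskip
\noindent\textbf{Functions antisymmetric in $x_1,x_2$.} Let $\tau$ exchange $x_1$ and $x_2$, and let $P$ be the projection onto $\Phi_{N-2}$ in the variables $x_3,\dots,x_N$. Proposition~\ref{prop_Bog}(c) gives $H_{N-2}-E_{N-2}\ge\frac\mu2(1-P)$. By part (b) with $n=N-1$, we can therefore choose the phase of $\Phi_*:=\varphi\otimes\Phi_{N-2}$ such that $\|\Phi-\Phi_*\|=o(1)$.

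On the functions under consideration, $q_1+q_2=1+q_1q_2$ and $1-q_1q_2=p_1+p_2$. So \eqref{two} yields
\begin{equation}\label{anti}
H_N-E_{N-1}\ge\frac\mu2\big(1-(p_1+p_2)P\big)-C\eps .
\end{equation}
Given $\Psi=-\tau\Psi\in H^1$, set
\[
f(x):=\frac{\scp{\Phi_*}{\Psi(x,\cdot)}}{\scp{\Phi_*}\Phi},\qquad\Xi:=\Psi-(1-\tau)(f\otimes\Phi) .
\]
Then $f\in\fh\cap H^1$ and $p_2P\Xi=0$, hence also $p_1P\Xi=0$. By \eqref{anti} and \eqref{two}, $Q[\Xi]\ge c\scp\Xi{(1+k_1)\Xi}$. Using \eqref{exact} and Lemma~\ref{lem_R}, we find
\[
|Q(\Xi,f\otimes\Phi)|=\big|\scp\Xi{hf\otimes(\Phi-\Phi_*)}+\scp\Xi{R_f}\big|\le o(1)\,Q[\Xi]^{1/2}\|f\|_h
\]
and $Q[f\otimes\Phi]=(1+o(1))\|f\|_h^2$. Finally, by symmetry of $\Phi$,
\[
Q[a^*(f)\Phi]=Q[f\otimes\Phi]+(N-1)\,Q\big(\tau(f\otimes\Phi),f\otimes\Phi\big).
\]
So \eqref{twosided} shows that $Q(\tau(f\otimes\Phi),f\otimes\Phi)=O(N^{-1})\|f\|_h^2$. It follows that $Q[\Psi]\ge\|f\|_h^2+\frac12Q[\Xi]$, which is positive unless $\Psi=0$.
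\end{proof}

\subsection{Strongly Negative Ions}\label{sec_far}

For $t$ near or above $t_c$ there is no uniform gap. However, a distant particle is now repelled. This allows us to pass to a ball, where the gap is still much larger than $\eps$.

\begin{proposition}\label{prop_far}
Let $t_1\in(1,t_c)$. For large $N$ and all $t\ge t_1$ we have $\nu(N,Z)\le1$.
\end{proposition}

\begin{proof}
Recall that we may assume $t\le2$. Suppose that $H_N$ has orthonormal eigenfunctions $\Psi_1,\Psi_2$ with eigenvalues $\ell_1,\ell_2\le E_{N-1}$.

\smallskip
\noindent\textbf{Step 1: Decay.} Let $\delta:=(t_1-1)/4$. We have $\|u_t\|^2\ge t_1$. By the moment bounds of Theorem~\ref{thm_Hartree}, there is a smooth $0\le\zeta\le1$, supported in a fixed ball of radius $L$, such that $\int\zeta u_t^2\ge1+3\delta$ for all $t\ge t_1$. Product trial states give $E_{N-1}\le Ze(t)$. Hence Lemma~\ref{lem_Onsager} and $h_t\ge-\mu_t$ imply
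\[
H_{N-1}-E_{N-1}\ge cZ\Big(\lambda\sum_j\zeta(x_j)-\int\zeta u_t^2\Big)^2-C\sqrt N .
\]
Let $I$ be the indicator function of $\{\lambda\sum_j\zeta(x_j)<1+2\delta\}$. Then
\[
I\le\frac CN(H_{N-1}-E_{N-1})+\frac C{\sqrt N},\qquad\lambda\sum_jv(x-x_j)\ge\frac{(1+2\delta)(1-I)}{|x|+L}.
\]
Consequently, there is a fixed $R_0$ such that, for large $N$ and $|x|\ge R_0$,
\[
H_{N-1}-E_{N-1}+\lambda\sum_jv(x-x_j)-\frac1{|x|}\ge\frac\delta{|x|}.
\]
For $F=F(x_i)$ we have $\scp{F\Psi_a}{(H_N-\ell_a)F\Psi_a}=\||\nabla F|\Psi_a\|^2$. Lemma~\ref{lem_Agmon} thus gives $\int|x_i|^p|\Psi_a|^2\le C_p$ for all $i$, $a$ and $p$.

\smallskip
\noindent\textbf{Step 2: Restriction to a ball.} Let $\Omega$ be the centered ball of radius $R:=N^{1/100}$. We mark min-max values on $L^2(\Omega^n)$ by an index $\Omega$. Let $\Theta:=\prod_i\theta(x_i/R)$, where $0\le\theta\le1$ is smooth, supported in the unit ball, and equal to one near the origin. By Step~1, $\|(1-\Theta)\Psi_a\|$ and $\||\nabla\Theta|\Psi_a\|$ are $O(N^{-p})$ for every $p$. Moreover, $|\ell_a|\le N/4$ and
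\[
\scp{\Theta\Psi_a}{H_N\Theta\Psi_b}=\tfrac12(\ell_a+\ell_b)\scp{\Theta\Psi_a}{\Theta\Psi_b}+\scp{\Psi_a}{|\nabla\Theta|^2\Psi_b}.
\]
The min-max principle therefore gives
\begin{equation}\label{upper}
E^{(2)}_{N,\Omega}\le E_{N-1}+N^{-1}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: The condensate in the ball.} Let $u>0$ minimize $\cE$ on $H_0^1(\Omega)$ under the constraint $\|u\|^2=t$. By strict convexity in $u^2$ it is unique, hence radial. For large $R$ we have $\cE(u)<0$, so $\varphi:=u/\sqrt t$ satisfies $\|\nabla\varphi\|\le1$. It is the ground state of $h:=T+v*u^2$ on $L^2(\Omega)$, with an eigenvalue $-\mu\ge-\frac14$, and $\cE(u)=-t\mu-\frac12D(u^2)$.

Lemma~\ref{lem_Onsager} gives $E_{N,\Omega}\ge Z\cE(u)-C\sqrt N$. Together with \eqref{upper}, $E_{N-1}\le Ze(t)$ and \eqref{convex}, this shows that
\[
\cE(u)\le e(t)+CN^{-1/2},\qquad D(u^2-u_t^2)\le CN^{-1/2}.
\]
For $0<s<1$ we have $e(t)\le\cE(\sqrt{1-s}\,u)=\cE(u)+st\mu+\frac12s^2D(u^2)$. The choice $s=N^{-1/4}$ yields $\mu\ge-CN^{-1/4}$.

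A radial $\rho$ satisfies $|v*\rho(x)|\le(D(\rho)/|x|)^{1/2}$, by Cauchy--Schwarz against the uniform measure on a sphere. Hence $|v*(u^2-u_t^2)|\le o(1)|x|^{-1}$ on $\Omega$. Furthermore, $[V_t]_-\ge\delta/|x|$ outside a fixed ball. By Theorem~\ref{thm_Hartree} and Hardy's inequality, $h_t\ge c|x|^{-1}$ on $\{u_t\}^\perp$. It follows that the second eigenvalue of $h$ is at least $c_0/R$ for some $c_0>0$.

Thus Assumption~\ref{ass} holds with $g:=\mu+c_0/R\ge c_0/(2R)$. Proposition~\ref{prop_Bog}(b),(c) and $E_{N-1,\Omega}\ge E_{N-1}$ give
\[
E^{(2)}_{N,\Omega}\ge E_{N,\Omega}+\mu+\frac{c_0}R-C\eps\ge E_{N-1}+c_0N^{-1/100}-CN^{-2/15}.
\]
For large $N$ this contradicts \eqref{upper}.
\end{proof}

\section{The Hartree Operator}\label{sec_Hartree}

We now prove Theorem~\ref{thm_Hartree}. Of Section~\ref{sec_many}, only Section~\ref{sec_prelim} is used. It suffices to consider $1\le t\le t_c$, and we drop the index $t$ where possible.

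\subsection{Differential Inequalities}

With $r=|x|$, define
\[
w:=\sqrt{4\pi}\,ru,\qquad\eta:=-\frac{w'}w,\qquad G(r):=1-\int_0^rw^2 .
\]
The Hartree equation and Newton's theorem read
\begin{equation}\label{ODE}
w''=(\mu-V)w,\qquad V'=-\frac G{r^2},\qquad rV=G-r\int_r^\infty\frac{w(s)^2}s\dd s .
\end{equation}
The function $rV$ decreases strictly from $1$ to $1-t$. Let $r_0$ be its zero, with $r_0:=\infty$ if $t=1$. Near the origin, $u$ is positive and Lipschitz. At infinity, $w$ and $w'$ tend to zero. For large $r$ we have $\mu-V>0$, so $w$ is convex and $\eta>0$ there. Finally, $\eta'=\eta^2+V-\mu$. Hence $\eta'w^2=w'^2+(V-\mu)w^2$ has derivative $V'w^2$, and
\begin{equation}\label{pressure}
\eta'w^2=\int_r^\infty\frac{Gw^2}{s^2}\dd s=Vw^2+\int_r^\infty V(w^2)'\dd s .
\end{equation}

Part (a) of the next lemma is the log-convexity property that underlies the level ordering theorem of Baumgartner, Grosse and Martin \cite{BGM}; we include a short proof. Parts (b) and (c) use that $V$ is generated by $u$ itself.

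\begin{lemma}\label{lem_ODE}
Let $1\le t\le t_c$. Then
\begin{itemize}
\item[(a)] $\eta'\le r^{-2}$ on $(0,\infty)$, and $\eta+r^{-1}=-u'/u$ is bounded;
\item[(b)] $2\eta'-V\ge-\frac18r^{-2}$ on $[r_0,\infty)$;
\item[(c)] $2\eta'-V\ge0$ on $(0,r_0)$.
\end{itemize}
In particular, $V\le2r^{-2}$ everywhere.
\end{lemma}

\begin{proof}
(a) The function $\Pi:=(\eta'-r^{-2})w^2$ tends to zero as $r\to0$ and as $r\to\infty$. It satisfies
\[
\Pi'=\Big(2\eta+\frac2r-G\Big)\frac{w^2}{r^2},\qquad\Big(2\eta+\frac2r-G\Big)'=\frac{2\Pi}{w^2}+w^2 .
\]
At a positive maximum of $\Pi$ these identities would give $\Pi''>0$. So $\Pi\le0$. Thus $-u'/u$ is non-increasing. It is bounded near zero and positive for large $r$, hence bounded.

(b) Here $t>1$. On $[r_0,\infty)$ the function $w$ is strictly convex and tends to zero, so $\beta:=r\eta>0$. We have
\begin{equation}\label{beta}
r\beta'=\beta+\beta^2-r^2(\mu+|V|),
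\end{equation}
and $r^2(\mu+|V|)$ is increasing. If $\beta'$ were negative at some point, then by \eqref{beta} $r\beta'$ would decrease from there on, and $\beta$ would become negative. Hence $\beta'\ge0$. For $s\ge r\ge r_0$ we therefore have
\begin{equation}\label{power}
w(s)^2\le w(r)^2\Big(\frac rs\Big)^{2\beta(r)},\qquad|V(s)|\ge\frac rs|V(r)|,
\end{equation}
where the second bound is the monotonicity of $rV$. Inserting it into the last expression in \eqref{pressure} and integrating by parts, we obtain
\begin{equation}\label{etaprime}
\eta'w^2\ge-|V|\int_r^\infty\frac r{s^2}w(s)^2\dd s\ge-\frac{|V|w^2}{2\beta+1}.
\end{equation}
Thus $2\eta'-V\ge|V|\frac{2\beta-1}{2\beta+1}$, which is non-negative if $\beta\ge\frac12$. If $\beta<\frac12$, we use that $r^2|V|\le\beta+\beta^2\le\beta(2\beta+1)$ by \eqref{beta}. This gives $r^2(2\eta'-V)\ge-\beta(1-2\beta)\ge-\frac18$.

(c) We first check that
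\begin{equation}\label{boundary}
\eta'w^2\ge0\quad\text{and}\quad w^2-2\eta G\ge0\qquad\text{at }r=r_0 .
\end{equation}
For $t=1$, both expressions tend to zero at infinity. For $t>1$, the first inequality is \eqref{etaprime}. The second follows from \eqref{ODE} and \eqref{power}, since
\[
G(r_0)=r_0\int_{r_0}^\infty\frac{w^2}s\dd s\le\frac{w(r_0)^2}{2\eta(r_0)} .
\]

On $(0,r_0)$ we have $G>rV>0$. So \eqref{pressure} and \eqref{boundary} give
\begin{equation}\label{inner}
\eta'w^2\ge\int_r^{r_0}\frac{Gw^2}{s^2}\dd s>0 .
\end{equation}
Consequently $(w^2-2\eta G)'=-2\eta'G<0$, and \eqref{boundary} implies $-G'=w^2\ge2\eta G$ on $(0,r_0)$. As $\eta$ is increasing there, $G(s)\le G(r)e^{-2\eta(r)(s-r)}$ for $r\le s<r_0$. Since $V(r)=\int_r^{r_0}Gs^{-2}\dd s$, we conclude that
\[
2\eta V\le\frac G{r^2}\qquad\text{on }(0,r_0);
\]
where $\eta\le0$ this is trivial. It follows that $-(Vw^2)'=(Gr^{-2}+2\eta V)w^2\le2Gw^2r^{-2}$. Integrating from $r$ to $r_0$ and using \eqref{inner}, we get $Vw^2\le2\eta'w^2$.
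\end{proof}

\subsection{Proof of Theorem~\ref{thm_Hartree}}

\noindent\textbf{Continuity and decay.} The functions $u_t$ are bounded in $H^1$. By \eqref{mono}, $u_t^2$ is continuous in $t$ with respect to the norm $D^{1/2}$. Local compactness and $\|u_t\|^2=t$ show that $u_t$ is continuous in $L^2$. By \eqref{ODE}, $rV_t$ is then continuous in $t$ in the supremum norm.

For $t$ near $1$, $\mu_t$ is bounded away from zero. For $t$ bounded away from $1$, $rV_t$ is uniformly negative at large $r$. Hence there are $\delta,R_0>0$ with $\mu_t-V_t\ge\delta/|x|$ for $|x|\ge R_0$ and all $t\in[1,t_c]$. Since $\scp{Fu_t}{(h_t+\mu_t)Fu_t}=\||\nabla F|u_t\|^2$, Lemma~\ref{lem_Agmon} gives the moment bounds. In particular,
\begin{equation}\label{Vplus}
[V_t]_+(x)\le\frac1{|x|}\int_{|y|>|x|}u_t^2\le\frac C{|x|(1+|x|^2)}.
\end{equation}

\smallskip
\noindent\textbf{Strict positivity for fixed $t$.} Let $X$ be the space of all $f\in\dot H^1(\R^3)$ with $\int[V]_-|f|^2<\infty$. The space $H^1$ is dense in $X$. By Hardy's inequality and \eqref{Vplus}, both $\scp f{hf}$ and $\scp uf$ extend continuously to $X$. We claim that
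\begin{equation}\label{strict}
\scp f{hf}>0\qquad\text{for all }f\in X\setminus\{0\}\text{ with }\scp uf=0 .
\end{equation}
If $f$ has vanishing spherical averages, then $\|\nabla f\|^2\ge\frac94\int|f|^2r^{-2}$. Since $V\le2r^{-2}$, this gives $\scp f{hf}\ge\frac19\|\nabla f\|^2$. It remains to treat radial $f$.

Suppose that \eqref{strict} fails for radial functions. If the form takes a negative value, then $h$ has a negative eigenvalue with a radial eigenfunction orthogonal to $u$. Otherwise the form has a null vector $f$, which minimizes it, so that $hf$ is a multiple of $u$. Testing with $u$ shows that $hf=0$. In both cases there is a radial $f\in X\setminus\{0\}$ with $\scp uf=0$ and $hf=-\kappa f$ for some $\kappa\ge0$.

We apply the Darboux transformation. Since
\[
(-\partial_r+\eta)(\partial_r+\eta)=-\partial_r^2-V+\mu,\qquad(\partial_r+\eta)(-\partial_r+\eta)=-\partial_r^2+2\eta'-V+\mu,
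\]
the function $z:=(\partial_r+\eta)(rf)$ solves $-z''+(2\eta'-V+\kappa)z=0$. Moreover, $z/r=f'-fu'/u$ belongs to $L^2(0,\infty)$. Indeed, $f$ and $rf'$ lie in $L^2(0,\infty)$, the quotient $u'/u$ is bounded, and $f'=-r^{-2}\int_0^r(V-\kappa)fs^2\dd s$ is bounded near zero because $f$ is locally bounded.

Let $\theta\in C_c^\infty(0,\infty)$ be real. Lemma~\ref{lem_ODE}(b),(c) and Hardy's inequality on the half-line give
\[
\frac18\int\frac{|\theta z|^2}{r^2}\le\int\Big(|(\theta z)'|^2+(2\eta'-V+\kappa)|\theta z|^2\Big)=\int|\theta'|^2|z|^2 .
\]
Choose $\theta=1$ on $[1/L,L]$ with $|\theta'|\le C/r$. As $L\to\infty$, the right side tends to zero. Hence $z=0$, which means that $f$ is a multiple of $u$. This contradiction proves \eqref{strict}.

\smallskip
\noindent\textbf{Uniformity.} If \eqref{coercive} fails, there are $t_j\to t$ in $[1,t_c]$ and $f_j\perp u_{t_j}$ with
\[
\int\big(|\nabla f_j|^2+[V_{t_j}]_-|f_j|^2\big)=1,\qquad\liminf_{j\to\infty}\int[V_{t_j}]_+|f_j|^2\ge1 .
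\]
Along a subsequence, $f_j\to f$ weakly in $\dot H^1$, in $L^2_{\rm loc}$ and almost everywhere. By \eqref{Vplus} and Hardy's inequality, the second integral converges to $\int[V_t]_+|f|^2$. So $f\ne0$, and Fatou's lemma gives $f\in X$ and $\scp f{h_tf}\le0$. By the moment bounds, $|x|u_{t_j}\to|x|u_t$ in $L^2$, so that $\scp{u_t}f=0$. This contradicts \eqref{strict} and completes the proof of Theorem~\ref{thm_Hartree}.\qed

\end{document}
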